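# Learning a coset cover from a corrupted set: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set $A\subseteq\mathbb F_2^n$ of small doubling is observed only through a corrupted copy $B$. Peng proved that samples from $B$ and membership queries to $B$ suffice to find one subspace $V$ such that every possible $A$ has $|V|\le|A|$ and is covered by few cosets of $V$. We give a short proof whose only non-elementary input is the existential polynomial Freiman–Ruzsa theorem. The proof also gives a stronger result. It attains Peng's statistical covering bound in fixed-parameter tractable time at every corruption level, which answers two of his questions.

## 1. Introduction

Let $G=\mathbb F_2^n$, $K\ge1$, $0\le\eta<1$ and $\varepsilon=1-\eta$. A nonempty set $A\subseteq G$ is *compatible* with $B\subseteq G$ if
$$|A+A|\le K|A|\qquad\text{and}\qquad|A\triangle B|\le\eta|A|.$$
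We assume throughout that a compatible set exists. Let $N_V(A)$ be the number of cosets of a subspace $V$ that meet $A$. We say that $V$ has *cost at most $Q$* if $|V|\le|A|$ and $N_V(A)\le Q$ for **every** compatible $A$.

A learner is given $K$, $\eta$ and a failure probability $\rho$. It may draw independent uniform samples from $B$ and query membership in $B$. It is not given $|A|$ or $|B|$.

Call an integer $p$ a *PFR bound* for $K$ if every nonempty $A\subseteq G$ with $|A+A|\le K|A|$ is covered by at most $p$ cosets of a subspace of size at most $|A|$. The polynomial Freiman–Ruzsa (PFR) theorem of Gowers, Green, Manners and Tao [GGMT] says that $\lfloor2K^{12}\rfloor$ is a PFR bound. Liao [L] improved this to $\lfloor2K^9\rfloor$.

### Previous results

In the following statement, $P_{\rm PFR}$ is the covering bound of an algorithmic PFR routine. It is a nondecreasing polynomial, and $\lfloor P_{\rm PFR}(K)\rfloor$ is in particular a PFR bound.

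**Theorem A** (Peng [P, Theorem 3]). *There are learners that do the following with probability at least $1-\rho$.*

1. *For $\eta=c_{\rm rob}/\sqrt K$, where $c_{\rm rob}>0$ is a small absolute constant, find a subspace of cost $\operatorname{poly}(K)$. The samples, queries and time are at most $F(K)\operatorname{poly}(n,\log(1/\rho))$.*
2. *For any $\eta<1$, find a subspace of cost at most $CK^{5/2}\varepsilon^{-5/2}P_{\rm PFR}(C'K^4\varepsilon^{-4})$. The number of samples is polynomial in $n,K,1/\varepsilon,\log(1/\rho)$. The queries and time are at most*
$$F'(K,1/\varepsilon)\,\bigl(1+n+\log(1/\rho)\bigr)^{O(\sqrt{K/\varepsilon})}.$$

*Here $C,C'$ are absolute constants and $F,F'$ are computable.*

Peng's proof [P, Appendices A–G] is the only one I know of. It builds an oracle version of the Balog–Szemerédi–Gowers theorem and uses it to peel small-doubling subsets off $B$ recursively. To each subset it applies an adaptation of the algorithmic PFR theorem of [ACDG, CBADG], which in turn rests on a quadratic Goldreich–Levin algorithm.

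Arunachalam, Dutt, Grewal and Gupte [ADGG] have since given an algorithmic PFR theorem with running time $\operatorname{poly}(n,K)$. It requires access to the small-doubling set itself, whereas $B$ may have very large doubling. Substituting it into Peng's proof leaves the extraction and peeling in place.

Peng also showed that exhaustive search attains the smaller cost $2Kp/\varepsilon$ in time exponential in $n$. He asked whether an efficient query learner can attain this cost, and whether the exponent of $n$ can be made independent of $K$ and $\varepsilon$ [P, Appendix N].

### What is new

**Theorem 1.** *Given a PFR bound $p$ for $K$, a learner finds, with probability at least $1-\rho$, a basis of a subspace of cost at most $2Kp/\varepsilon$. It uses $\operatorname{poly}(n,p,1/\varepsilon,\log(1/\rho))$ samples, and its queries and time are at most*
$$2^{\operatorname{poly}(p/\varepsilon)}\operatorname{poly}(n,\log(1/\rho)).$$
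*The degrees of all these polynomials are absolute constants.*

This answers both questions and implies Theorem A in full:

- For part 1, take $p=\lfloor2K^9\rfloor$ and $\eta=1/2$. The cost is at most $8K^{10}$, for any $c_{\rm rob}\le1/2$.
- For part 2, take $p=\lfloor P_{\rm PFR}(K)\rfloor$. By monotonicity, the stated cost holds with $C=2$ and $C'=1$.

Sections 2–5 contain the whole proof. We show that an optimal cover of $B$ uses an *isolated* subspace $H$. Membership in such a subspace can be tested once a few random elements of it are known, and the number needed does not depend on $n$. The learner finds them by trying every subset of a short sample.

The tools are Cauchy–Schwarz, orthogonality of characters, and the inequalities of Markov and Hoeffding. No Balog–Szemerédi–Gowers theorem, algorithmic PFR theorem or Goldreich–Levin algorithm is used. The existential PFR theorem only supplies the value of $p$. It cannot be avoided, because the case $\eta=0$ of Theorem A implies it.

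The optional Section 6 makes the dependence on $p/\varepsilon$ quasipolynomial. I do not obtain polynomial dependence, so for $\eta=0$ the algorithm of [ADGG] remains faster in $K$. For completeness, the appendix proves Peng's two companion theorems about sample-only learners.

### Credit

Lemma 2 and the selection rule in Section 5 are Peng's, and are reproved here. The counting step in Lemma 2 is Ruzsa's [R]. Replacing a target by a local optimum that can be list-decoded is a strategy used for stabilizer states in [CGYZ, BC]. Guessing information about a few random vectors and averaging over their span comes from Rackoff's proof of the Goldreich–Levin theorem [GL]. Detecting almost-periods from a small sample is in the spirit of [CS, BRTW].

## 2. Covering half of $B$ is enough

Let $\mu$ be the uniform distribution on $B$. For a subspace $V$, let $\operatorname{cov}(V)$ be the largest $\mu$-mass of a union of at most $p$ cosets of $V$.

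**Lemma 2.** *Let $A$ be compatible.*

*(a) We have $|A|\le|B|/\varepsilon$ and $\mu(A)\ge\frac12+\frac\varepsilon4$.*

*(b) If $\operatorname{cov}(V)\ge\frac12$, then $N_V(A)\le2Kp/\varepsilon$.*

*Proof.* We have
$$2|A\cap B|=|A|+|B|-|A\triangle B|\ge|B|+\varepsilon|A|.\tag{1}$$
The left side is at most both $2|B|$ and $2|A|$, so $\varepsilon|A|\le|B|\le2|A|$. Dividing (1) by $2|B|$ now gives (a).

For (b), take at most $p$ cosets of $V$ that cover at least half of $B$. By (1) they contain at least $\varepsilon|A|/2$ points of $A$. So one of them meets $A$ in a set $S$ with $|S|\ge\varepsilon|A|/(2p)$. Choose one point $a\in A$ in each coset that meets $A$. The sets $a+S$ are disjoint subsets of $A+A$, so $N_V(A)\,|S|\le K|A|$. ∎

## 3. An optimal cover uses an isolated subspace

Let $\nu$ be the distribution of $x+x'$, where $x,x'\sim\mu$ are independent. For every subspace $H$ and every $d\in G$,
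$$\nu(H+d)=\sum_{z\in G/H}\mu(z)\,\mu(z+d).\tag{2}$$

Call $H$ **$\tau$-isolated** if

- **(I1)** $|H|\le|B|/\tau$;
- **(I2)** $\nu(H)-\nu(H')\ge\tau$ for every subspace $H'$ of index two in $H$;
- **(I3)** $\nu(H)-\nu(H+d)\ge\tau$ for every $d\notin H$.

From now on, $\tau=\varepsilon^4/(2^{11}p^3)$.

**Lemma 3.** *Let $H_0$ be a subspace with $|H_0|\le|B|/\varepsilon$ and $\operatorname{cov}(H_0)\ge\frac12+\frac\varepsilon4$. Then there is a $\tau$-isolated subspace $H$ such that every subspace $V\le H$ of size $\min(|H|,|H_0|)$ has $\operatorname{cov}(V)\ge\frac12+\frac\varepsilon8$.*

*Proof.* A *fractional cover* is a subspace $H$ together with weights $g:G/H\to[0,1]$. Its *mass*, *count* and *volume* are
$$m=\sum_zg(z)\mu(z),\qquad c=\sum_zg(z),\qquad v=c\,\frac{|H|}{|H_0|}.$$
Among fractional covers with $c\le p$ and $v\le p$, choose one that maximizes
$$m-\frac{\varepsilon}{16p}(c+v).$$
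A maximizer exists by compactness. The best union of at most $p$ cosets of $H_0$ scores at least $\frac12+\frac\varepsilon8$, so the maximizer has $m\ge\frac12+\frac\varepsilon8$.

Let $V\le H$ have size $\min(|H|,|H_0|)$. Give each $V$-coset the weight of the $H$-coset containing it. These weights lie in $[0,1]$, have mass $m$, and sum to $\max(c,v)\le p$. Since $p$ is an integer, the $p$ heaviest cosets of $V$ have mass at least $m$. Thus $\operatorname{cov}(V)\ge\frac12+\frac\varepsilon8$. It remains to show that $H$ is isolated.

*(I1).* Each $H$-coset has $\mu$-mass at most $\min(1,|H|/|B|)$. Since $m\ge\frac12$, we get $c\ge\frac12$ and $c|H|\ge|B|/2$. Hence $v\ge\varepsilon/2$, and
$$|H|=\frac vc\,|H_0|\le\frac{2p|B|}{\varepsilon}\le\frac{|B|}\tau .$$

For the other two conditions, note that $c,v\ge\varepsilon/2$. By maximality, any change to the cover that halves one of $c,v$ and preserves the other must lose mass at least
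$$\frac{\varepsilon}{16p}\cdot\frac\varepsilon4=\sqrt{\frac p2\,\tau}.\tag{3}$$
We make two such changes. In each we bound the loss by Cauchy–Schwarz, using $\sum_zg(z)^2\le p$.

*(I2): split the cosets.* Let $H'$ have index two in $H$. Each $H$-coset $z$ splits into two $H'$-cosets, of masses $a_z\ge b_z$. Give weight $g(z)$ to the heavier one and weight $0$ to the other. This preserves the count and halves the volume. By (2), $\nu(H)-\nu(H')=2\sum_za_zb_z$. So the loss is
$$\sum_zg(z)b_z\le\sqrt{p\sum_za_zb_z}=\sqrt{\frac p2\bigl(\nu(H)-\nu(H')\bigr)}.$$
Comparison with (3) gives (I2).

*(I3): merge the cosets.* Let $d\notin H$. Pass to the subspace $H\cup(H+d)$, and give its coset $z\cup(z+d)$ the weight $\frac12(g(z)+g(z+d))$. This halves the count and preserves the volume. By (2), $\sum_z(\mu(z)-\mu(z+d))^2=2(\nu(H)-\nu(H+d))$. So the loss is
$$\frac12\sum_zg(z)\bigl(\mu(z)-\mu(z+d)\bigr)\le\sqrt{\frac p2\bigl(\nu(H)-\nu(H+d)\bigr)}.$$
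Comparison with (3) gives (I3). ∎

## 4. Isolated subspaces can be listed

For a subspace $U$ and a vector $d$, define
$$\Delta_U(d)=\mathop{\mathbb E}_{x\in B}\ \mathop{\mathbb E}_{u\in U}\bigl[1_B(x+u)-1_B(x+u+d)\bigr].$$
For a given $x$, the inner average lies in $[-1,1]$ and can be computed with $2|U|$ queries. Put
$$k=\lceil\tau^{-1}\ln(48/\tau^2)\rceil,\qquad t=k+\lceil n/\tau\rceil,\qquad s=\lceil32\tau^{-4}\ln(12t)\rceil.$$
Note that $k$ does not depend on $n$.

> **Procedure List**
>
> 1. Draw $d_1,\dots,d_t\sim\nu$ and $x_1,\dots,x_s\sim\mu$, all independently.
> 2. For each $I\subseteq\{1,\dots,k\}$:
>    - let $U=\operatorname{span}\{d_i:i\in I\}$;
>    - for each $j\le t$, estimate $\Delta_U(d_j)$ by averaging over $x_1,\dots,x_s$;
>    - output the span of those $d_j$ whose estimate is less than $\tau^2/2$.

The procedure uses $2t+s$ samples. Its queries and time are at most $4^k\operatorname{poly}(n,1/\tau)$.

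**Lemma 4.** *Any fixed $\tau$-isolated subspace $H$ is among the outputs with probability at least $1/2$.*

*Proof.* For $\xi\in G$ put
$$w(\xi)=\frac1{2^n|B|}\Bigl(\sum_{x\in B}(-1)^{\xi\cdot x}\Bigr)^2\ge0.$$
Expanding the square and using orthogonality of characters gives, for every $y\in G$,
$$\mathop{\mathbb E}_{x\in B}1_B(x+y)=|B|\,\nu(y)=\sum_\xi w(\xi)(-1)^{\xi\cdot y}.$$
Taking $y=0$ shows that $w$ is a probability distribution. Now average over $y\in U$ and subtract the average over $y\in U+d$:
$$\Delta_U(d)=\frac{|B|}{|U|}\bigl(\nu(U)-\nu(U+d)\bigr)=2\,w\bigl(\{\xi\in U^\perp:\xi\cdot d=1\}\bigr).\tag{4}$$
If $U\le H$, then $U^\perp\supseteq H^\perp$. So (4), (I1) and (I3) give
$$\begin{aligned}
\Delta_U(d)&\ge\Delta_H(d)\ge\tau^2&&\text{for all }d\notin H,\\
\Delta_U(d)&\le2\,w(U^\perp\setminus H^\perp)&&\text{for all }d\in H.
\end{aligned}\tag{5}$$
Thus $\Delta_U$ tests membership in $H$ as soon as $w(U^\perp\setminus H^\perp)$ is small.

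Let $U_j$ be the span of those among $d_1,\dots,d_j$ that lie in $H$. Then $U_k$ is one of the subspaces tried in step 2. If $\xi\notin H^\perp$, then $H\cap\xi^\perp$ has index two in $H$. By (I2), each $d_i$ lies in $H\setminus\xi^\perp$ with probability at least $\tau$. Therefore
$$\Pr[\xi\in U_j^\perp]\le e^{-\tau j}\qquad\text{for every }\xi\notin H^\perp.\tag{6}$$

Each of the following events fails with probability at most $1/6$.

- **(E1)** $w(U_k^\perp\setminus H^\perp)\le\tau^2/8$. By (6), the left side has expectation at most $e^{-\tau k}\le\tau^2/48$. Apply Markov's inequality.
- **(E2)** $U_t=H$. Otherwise some $\xi\notin H^\perp$ lies in $U_t^\perp$. By (6), this has probability at most $2^ne^{-\tau t}\le e^{-\tau k}<1/6$.
- **(E3)** For $U=U_k$, all $t$ estimates have error less than $\tau^2/4$. Condition on $d_1,\dots,d_t$. Hoeffding's inequality bounds the failure probability by $2te^{-s\tau^4/32}\le1/6$.

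Suppose all three hold, and consider the iteration with $U=U_k$. By (5), (E1) and (E3), it keeps exactly those $d_j$ that lie in $H$. By (E2), they span $H$. ∎

## 5. Proof of Theorem 1

> **The learner**
>
> 1. Run List $\lceil\log_2(2/\rho)\rceil$ times. Fix a basis of each output. The *candidates* are the spans of all initial segments of these bases, including the empty segment.
> 2. Draw $M=O\bigl(\varepsilon^{-2}(n^2+np+\log(2/\rho))\bigr)$ further samples. For each candidate $V$, let $\widehat{\operatorname{cov}}(V)$ be the fraction of them that lie in the $p$ most frequent cosets of $V$.
> 3. Return a candidate $\widehat V$ of least dimension subject to $\widehat{\operatorname{cov}}(\widehat V)\ge\frac12+\frac\varepsilon{16}$. Fail if there is none.

Let $A_0$ be a compatible set of least size. It is covered by at most $p$ cosets of a subspace $H_0$ with $|H_0|\le|A_0|$. By Lemma 2(a), $H_0$ satisfies the hypotheses of Lemma 3. Let $H$ be the isolated subspace that lemma provides.

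By Lemma 4, with probability at least $1-\rho/2$ some run of List outputs $H$. In that case Lemma 3 gives a candidate $V_*$ with
$$|V_*|\le|H_0|\qquad\text{and}\qquad\operatorname{cov}(V_*)\ge\tfrac12+\tfrac\varepsilon8.$$

There are at most $2^{n^2+np}$ nonempty sets that are unions of at most $p$ cosets of one subspace. By Hoeffding's inequality and a union bound, with probability at least $1-\rho/2$ all their empirical masses are within $\varepsilon/16$ of their true masses. In that case $|\widehat{\operatorname{cov}}(V)-\operatorname{cov}(V)|\le\varepsilon/16$ for every subspace $V$.

Suppose both events hold, and let $A$ be any compatible set. The candidate $V_*$ passes the test in step 3, so
$$|\widehat V|\le|V_*|\le|A_0|\le|A|.$$
Also $\operatorname{cov}(\widehat V)\ge\frac12$, so $N_{\widehat V}(A)\le2Kp/\varepsilon$ by Lemma 2(b).

Finally, $k$ and $1/\tau$ are polynomial in $p/\varepsilon$. The learner uses $(2t+s)\lceil\log_2(2/\rho)\rceil+M$ samples. There are at most $(n+1)2^k\lceil\log_2(2/\rho)\rceil$ candidates, and each is scored by Gaussian elimination and counting. This gives the stated resource bounds. ∎

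## 6. An optional speed-up

**Proposition 5.** *In Theorem 1, the factor $2^{\operatorname{poly}(p/\varepsilon)}$ can be replaced by $(2p/\varepsilon)^{O(\log(2p/\varepsilon))}$.*

*Proof.* Let $\ell=\lceil12\log_2(1/\tau)\rceil$. Run List with $k=\lceil2\ell/\tau\rceil$ and the same formulas for $t$ and $s$, but try only sets $I$ with $|I|\le2\ell$. There are at most $(k+1)^{2\ell}$ such sets, and each gives $|U|\le4^\ell$. This yields the claimed running time.

It suffices to find, with probability at least $5/6$, a tried subspace $U\le H$ that depends only on the $d_i$ and has $w(U^\perp\setminus H^\perp)\le\tau^2/8$. The proof of Lemma 4 then applies with $U$ in place of $U_k$. If $H=\{0\}$, take $U=H$. Otherwise $\nu(H)\ge\tau$ by (I2).

Let $D$ have distribution $\nu$ conditioned on $H$. Call a linear functional $\phi$ on $H$ *rare* if $\Pr[\phi(D)=1]<1/4$, and let $\Gamma$ be the span of the rare functionals. We bound $\dim\Gamma$ as in the entropy proof of Chang's lemma [IMR].

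By (I1), $D$ takes each value with probability at most $1/(\tau|B|)\le\tau^{-2}/|H|$. Extend a basis of $\Gamma$ made of rare functionals to a coordinate system on $H$. Each rare coordinate of $D$ has entropy less than $5/6$ of a bit. By subadditivity of entropy,
$$\dim H-2\log_2(1/\tau)\le\operatorname{Ent}(D)\le\dim H-\tfrac16\dim\Gamma.$$
Hence $\dim\Gamma\le\ell$.

Call $d_i$ a *seed* if $i\le k$ and $d_i\in H$. We choose two sets of at most $\ell$ seeds.

- By (6), except with probability $2^\ell e^{-2\ell}$, no nonzero element of $\Gamma$ vanishes on all the seeds. By linear algebra, some set of at most $\dim\Gamma$ seeds then has the same property. Choose such a set.
- By the Chernoff bound, there are at least $\ell$ seeds, except with probability $e^{-\ell/4}$. Choose the first $\ell$. Given their positions, they are independent copies of $D$. A vector $\xi$ with $\xi|_H\notin\Gamma$ is orthogonal to all of them with probability at most $(3/4)^\ell\le\tau^4$. By Markov's inequality, except with probability $8\tau^2$, the vectors $\xi$ for which this happens have total $w$-mass at most $\tau^2/8$.

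Since $\tau\le2^{-11}$, the three exceptional probabilities sum to less than $1/6$. The span $U$ of the chosen seeds is as required. ∎

## Appendix. The two sample-only theorems

The arguments here are condensed from [P], apart from a slightly sharper count of the VC dimension. Nothing above depends on them.

**Statistical learning** [P, Theorem 1]. *Cost $2Kp/\varepsilon$ is attainable with probability $1-\rho$ by exhaustive search, without queries, from*
$$O\bigl(\varepsilon^{-2}[(n+1)p\log(2p)\log(2/\varepsilon)+\log(2/\rho)]\bigr)$$
*samples. For $K=1$ and $\varepsilon=2^{-j}$ with $j\ge1$, there is a set $B$ whose optimal cost is exactly $1/\varepsilon$.*

*Proof.* Run steps 2 and 3 of the learner with every subspace as a candidate. Section 5 applies with $V_*=H_0$.

For the sample bound we use the Vapnik–Chervonenkis theorem [VC]. For a set class of VC dimension $h$, it says that $O(\varepsilon^{-2}[h\log(2/\varepsilon)+\log(2/\rho)])$ samples estimate all masses to within $\varepsilon/16$ with probability $1-\rho$. Put $r=n+p\le(n+1)p$. It suffices to show that unions $Z$ of at most $p$ cosets of one subspace have $h=O(r\log 2p)$.

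Let $S$ be a set of $N\ge r$ points. Choose a base point of $S$ in each coset of $Z$ that meets $S$. Then choose at most $n$ further points of $S\cap Z$ whose differences from their base points span all such differences. Label each chosen point by its coset.

These labelled points determine $S\cap Z$. Indeed, if $V'$ is spanned by the differences of equally labelled points, then $S\cap Z$ consists of the points of $S$ congruent to a chosen point modulo $V'$. So there are at most $\sum_{i\le r}\binom Nip^i\le(epN/r)^r$ traces. If $S$ is shattered, then $2^{N/r}\le epN/r$, and hence $N=O(r\log2p)$.

For sharpness, take $G=\mathbb F_2^j$ and $B=\{0\}$. Both $\{0\}$ and $G$ are compatible. The first forces $V=\{0\}$, and the second makes its cost exactly $2^j$. ∎

**Hardness without queries** [P, Theorem 2]. *Fix $Q\ge1$ and $0<\eta<1/3$. Put $b=1+\lfloor\log_2Q\rfloor$ and $\theta=\eta/(8b)$. For $K=1$ the compatible set $A$ is unique. Suppose that a polynomial-time sample-only learner, possibly given $|A|$, outputs with constant probability on every such instance a list containing a subspace of cost at most $Q$. Then search-LPN with noise rate $\theta$ can be solved in polynomial time with constant probability.*

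*Proof.* Sets of doubling one are affine subspaces. If $A\ne A'$ are affine subspaces with $|A|\le|A'|$, then $|A\cap A'|\le\min(|A|,|A'|/2)\le(|A|+|A'|)/3$. So $|A\triangle A'|\ge(|A|+|A'|)/3$, and they cannot both be compatible.

Search-LPN asks for a secret $\sigma\in\mathbb F_2^r$, given examples $(x,\sigma\cdot x+e)$ with $x$ uniform and $e\sim\operatorname{Bernoulli}(\theta)$. Let $A\le G=\mathbb F_2^{br+b}$ be the graph of the map
$$(x_1,\dots,x_b)\mapsto(\sigma\cdot x_1,\dots,\sigma\cdot x_b).$$
Form $B$ by flipping each output bit at each input tuple independently with probability $\theta$. Then $\mathbb E|A\triangle B|\le2b\theta|A|=\eta|A|/4$, so $A$ is compatible with probability at least $3/4$.

A sequence of $T$ samples from this random $B$ can be coupled with $T$ groups of $b$ LPN examples so that they agree unless an input tuple repeats. A repeat has probability at most $T^22^{-br}=o(1)$. Hence the learner, run on grouped LPN examples and given $|A|=2^{br}$, lists a subspace $V$ of cost at most $Q$ with constant probability.

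For this $V$,
$$|A|\le|A+V|\le Q|V|\le Q|A|<2^b|A|=|G|.$$
Thus $|V^\perp|\le2^bQ$, and $V^\perp$ contains a nonzero element of
$$A^\perp=\{(a_1\sigma,\dots,a_b\sigma,a):a\in\mathbb F_2^b\}.$$
One block of that element equals $\sigma$. Enumerate $V^\perp$ for every listed $V$ with $|V^\perp|\le2^bQ$. This gives polynomially many guesses for $\sigma$. Fresh examples identify the right one, since it has error rate $\theta$ and every other guess has error rate $1/2$. ∎
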